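\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\langle v\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ls}{\lesssim}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
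\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}

\begin{document}
\title[Rough solutions of the VPL system]{Global rough solutions and time decay of the multi-species Vlasov-Poisson-Landau system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that global Maxwellians are stable for the Vlasov-Poisson-Landau system in $\R^3$, for any number of species with arbitrary masses and charges. The perturbation need only have small field energy and be small in $L^2_v(L^2_x\cap L^\infty_x)$ with a polynomial velocity weight. No derivative, Gaussian tail or further low-frequency condition is assumed. The solution decays in $L^\infty$ at the optimal rate $t^{-3/4}$. For two symmetric species, any Gaussian moment makes the electric field decay like $e^{-\la t^{2/3}}$.
\end{abstract}
\maketitle

\section{Introduction}

Consider a plasma of finitely many species $\al$, possibly only one, with masses $m_\al>0$ and charges $e_\al\in\R$. Its densities $F_\al(t,x,v)\ge0$, with $x,v\in\R^3$, obey the Vlasov-Poisson-Landau system
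\begin{equation}\label{VPL}
\begin{split}
&\pa_tF_\al+v\cdot\na_xF_\al+z_\al E\cdot\na_vF_\al=\Q_\al(F,F),\qquad z_\al=e_\al/m_\al,\\
&\na_x\cdot E=\sum_\al e_\al\int F_\al\,dv-q,\qquad\na_x\times E=0.
\end{split}
\end{equation}
With $\Phi(v)=|v|^{-1}(I-v\otimes v/|v|^2)$ and constants $\gamma_{\al\be}=\gamma_{\be\al}>0$, the collision operator is
\begin{align*}
\Q_\al(g,u)&=\sum_\be\frac{\gamma_{\al\be}}{m_\al}\na_v\cdot\int\Phi(v-v')\Big(\frac{g_\be(v')\na u_\al(v)}{m_\al}-\frac{u_\al(v)\na g_\be(v')}{m_\be}\Big)dv'\\
&=\na_v\cdot\big(A_\al[g]\na_vu_\al+B_\al[g]u_\al\big),
\end{align*}
where
\[
A_\al[g]=\sum_\be\frac{\gamma_{\al\be}}{m_\al^2}\,\Phi*g_\be,\qquad B_\al[g]=\sum_\be\frac{2\gamma_{\al\be}}{m_\al m_\be}\,\frac{v}{|v|^3}*g_\be .
\]
We fix densities $n_\al>0$ and the Maxwellian $\mu_\al=n_\al(m_\al/2\pi)^{3/2}e^{-m_\al|v|^2/2}$. The background charge is determined by $q=\sum e_\al n_\al$, and may vanish. The index $\al$ will usually be dropped, products being taken species by species.

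Put $F=\mu+f$, with no factor $\sqrt\mu$, and let
\[
\rho[f]=\sum_\al e_\al\int f_\al\,dv,\qquad j[f]=\sum_\al e_\al\int vf_\al\,dv,\qquad E[f]=\na\Delta^{-1}\rho[f].
\]
Then \eqref{VPL} becomes, with $E=E[f]$,
\begin{equation}\label{per}
\pa_tf=\Lambda f+\mathcal N,\qquad\mathcal N=\Q(f,f)-zE\cdot\na_vf,\qquad f(0)=f_0,
\end{equation}
where $\Lambda f=-v\cdot\na_xf+eE[f]\cdot v\mu+Lf$ and $Lf=\Q(\mu,f)+\Q(f,\mu)$.

\medskip\noindent{\bf Notation.} The constants $C$ (large) and $\la$ (small), and those implied by $\ls$ and $\sim$, depend only on the physical parameters unless an index says otherwise. The constants $C_0,\la_0$ may also depend on the data and on the moments assumed. Let $\bv=(1+|v|^2)^{1/2}$ and
\[
|g|_\ell=\nm{\bv^\ell g}_{L^2_v},\qquad\nm g_\ell=\nm{\bv^\ell g}_{L^2_{x,v}},\qquad[g]_\ell=\nm{\bv^\ell g}_{L^2_vL^\infty_x}.
\]
We write $L^2_\ell$ for the space normed by $\nm\cdot_\ell$, and $\nm g_{X_\ell}^2=\nm g_\ell^2+\nm{E[g]}_{L^2}^2$. Define the symmetric matrix $\Sigma(v)$ by
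\[
\Sigma(v)\zeta\cdot\zeta=\bv^{-3}\big(|\zeta|^2+|v\times\zeta|^2\big).
\]
Its eigenvalues are $\bv^{-3},\bv^{-1},\bv^{-1}$, and $\Sigma(v)\sim\Sigma(v_0)$ if $|v-v_0|\le1$. The dissipation norm is
\[
|g|_{D_\ell}^2=\nm{\Sigma^{1/2}\na_v(\bv^\ell g)}_{L^2_v}^2+|g|_{\ell-3/2}^2,
\]
and $|\cdot|_{D'_\ell}$ is its dual for the pairing $\int\bv^{2\ell}gh\,dv$. Double bars denote the $L^2_x$ norms of these quantities. Finally, $\W_\ell=C([0,T];L^2_\ell)\cap L^2(0,T;L^2_xD_\ell)$.

\medskip
We call $f$ \emph{admissible} on $[0,T]$ if
\begin{equation}\label{adm}
f\in\W_{32},\qquad E[f]\in L^\infty_tL^2_x,\qquad\nm{\bv^6f}_{L^\infty_{t,x}L^2_v}\le\delta_0,
\end{equation}
where $\delta_0>0$ is a small constant depending only on the physical parameters. A \emph{solution} is a distributional solution of \eqref{per} that is admissible on each compact time interval. Uniqueness always refers to this class.

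\begin{theorem}\label{main}
There is $\ep_0>0$ such that if $\mu+f_0\ge0$ and
\begin{equation}\label{small}
\ep:=\nm{f_0}_{32}+[f_0]_{18}+\nm{E[f_0]}_{L^2}\le\ep_0,
\end{equation}
then \eqref{per} has a unique global solution, and $\mu+f\ge0$.

(1) We have $\sup_t\nm{f(t)}_{X_{32}}\le C\ep$. If $\nm{f_0}_k<\infty$ for some $k\ge32$, then
\begin{equation}\label{moments}
\sup_{t\ge0}\nm{f(t)}_k+\sup_{t\ge1}\nm{\bv^{k-12}f(t)}_{L^\infty_{x,v}}\le C_k(\nm{f_0}_k+\ep).
\end{equation}

(2) For all $t>0$,
\begin{equation}\label{decay}
\nm{\bv^6f(t)}_{L^\infty_{x,v}}\le C\ep\,t^{-3/4},\qquad[f(t)]_6+\nm{E(t)}_{L^\infty}\le C\ep(1+t)^{-3/4}.
\end{equation}

(3) The rate for $f$ is optimal: for each $t\ge1$ there are such data, with $\ep>0$ arbitrarily small, for which $\nm{\bv^6f(t)}_{L^\infty_{x,v}}\ge\la\ep t^{-3/4}$.
\end{theorem}

The stability theory of \eqref{VPL} goes back to Guo \cite{G12}, who treated two species in a periodic box, with $f_0/\sqrt\mu$ small in a weighted $H^2_{x,v}$. His energy estimate closes provided that the potential $\phi$ satisfies
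\begin{equation}\label{guo}
\int_0^\infty\big(\nm{\pa_t\phi}_{L^\infty}+\nm{\na\phi}_{L^\infty}\big)dt<\infty .
\end{equation}
In $\R^3$, Strain and Zhu \cite{SZ} obtained \eqref{guo} from an additional $L^2_vL^1_x$ assumption. Wang \cite{W} removed that assumption in the \emph{symmetric case}
\begin{equation}\label{sym}
\al=\pm,\qquad m_+=m_-,\qquad e_+=-e_-\ne0,\qquad n_+=n_-,\qquad\gamma_{\al\be}\equiv\gamma,
\end{equation}
by observing that $f_+-f_-$ decouples at the linear level and decays rapidly. This decoupling is absent for unequal masses and for one species. To our knowledge, the one-species results \cite{DYZ,LXZ,LWZ} all keep an extra low-frequency condition.

All of these works require derivatives and a Gaussian tail of $f_0$. Cao, Deng and Li \cite{CDL} allowed polynomial tails, with $H^2_{x,v}$ data on a torus or a union of cubes, and left the whole space as an open problem. Deng and Duan \cite{DD} lowered the regularity on a torus or a channel, for kernels that exclude the Coulomb one. Dong, Guo and Ouyang \cite{DGO} developed a low-regularity theory in bounded domains with Gaussian tails. Without the electric field, rough data have recently been treated by Ouyang and Wu \cite{OW} in bounded domains, and by Chen, Nguyen and Yang \cite{CNY} in $\R^3$. The latter allow scaling-critical velocity singularities, stronger than ours, while their global result requires high polynomial decay in $x$.

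Theorem \ref{main} dispenses at once with the symmetry, the low-frequency condition, the Gaussian tail and the derivatives. Since $H^2_x\subset L^\infty_x$, condition \eqref{small} covers the small data of \cite{W}. It also covers discontinuous and unbounded data.

The rate in \eqref{decay} is not integrable, so we must do without \eqref{guo}. With a polynomial weight, the field contributes $|E|\bv^{-1}$ to the energy identity and collisional friction contributes $-\la\bv^{-3}$. Now
\begin{equation}\label{young}
|E|\bv^{-1}\le\eta\bv^{-3}+C_\eta|E|^{3/2}.
\end{equation}
Hence it is enough that $\nm E_{L^\infty}^{3/2}$ be integrable, and $\frac32\cdot\frac34>1$. To reach the rate $t^{-3/4}$ we also have to treat the work term $E\cdot j$. We do so by subtracting the kinetic energy of the bulk flow, a correction related to the one used by Duan and Yang \cite{DY} for the Vlasov-Poisson-Boltzmann system.

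The equation is never differentiated. Pointwise bounds come from the kinetic De Giorgi estimate \cite{GIMV,GM}, in the spirit of \cite{KGH}, after a change of variables like that of \cite{CSS}. For uniqueness we place both velocity derivatives outside the nonlinearity and use $L^2$ maximal regularity for the Kolmogorov operator; see \cite{AGS,WW} for related uniqueness arguments. The linear theory uses the splitting method of \cite{Caf,GMM,CM} and an interaction functional as in \cite{DS}.

In the symmetric case, the fast decay discovered in \cite{W} persists for our data.

\begin{theorem}\label{further}
Assume \eqref{sym}, and let $f$ be the solution given by Theorem \ref{main}.

(1) If $\nm{f_0}_{26+3n}<\infty$ for an integer $n\ge2$, which is automatic for $n=2$, then
\[
\nm{(f_+-f_-)(t)}_{10}+\nm{E(t)}_{L^2}\le C_0(1+t)^{-n}.
\]

(2) If $e^{\vt_0|v|^2}f_0\in L^2_{x,v}$ for some $\vt_0>0$, then
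\[
\nm{(f_+-f_-)(t)}_{10}+\nm{E(t)}_{L^2\cap L^\infty}\le C_0e^{-\la_0t^{2/3}}.
\]
\end{theorem}

\begin{remark}
The data of \cite{W} carry a factor $\sqrt\mu$, so part (2) applies to all of them that are small enough. Under the basic hypothesis of \cite[Theorem 1.1]{W}, the decay of the field thus improves from $(1+t)^{-2}$ to $e^{-\la_0t^{2/3}}$. For $f_+-f_-$ our norm is weaker than the one used there.
\end{remark}

\begin{remark}
The exponents $18$ and $32$ are not optimized. We do not study the propagation of Sobolev norms. We also do not remove the smallness of $[f_0]_{18}$, which keeps the diffusion matrix comparable to $\Sigma$.
\end{remark}

Section \ref{pre} collects estimates for the collision operator and for linear kinetic equations. The local solution is built in Section \ref{local}. Theorem \ref{main} is proved in Section \ref{global}, and Theorem \ref{further} in Section \ref{decays}.

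\section{Preliminary}\label{pre}

Let $\si=A[\mu]$ and $V_g=|v|^{-2}*(\bv^4|g|)$. The Hardy-Littlewood-Sobolev inequality, and splitting the kernel at an optimal radius, give respectively
\begin{equation}\label{V}
\nm{V_g}_{L^6_v}\ls|g|_4,\qquad\nm{V_g}_{L^\infty_v}\ls|g|_4^{2/3}\nm{\bv^4g}_{L^\infty_v}^{1/3}.
\end{equation}
For the field we have
\begin{equation}\label{ell}
\nm E_{L^\infty}\ls\nm\rho_{L^2}^{2/3}\nm\rho_{L^\infty}^{1/3},\qquad\nm E_{L^\infty}\ls\sup_y\nm E_{L^2(|x-y|<1)}+\nm\rho_{L^\infty}.
\end{equation}
The first bound is proved like \eqref{V}. The second holds because $E-\na\Delta^{-1}(\rho1_{|x-y|<1})$ is harmonic in $|x-y|<1$.

\begin{lemma}\label{coef}
We have $\si\sim\Sigma$, $B[\mu]=m\si v$, $|\na_v\cdot B[g]|\ls|g|$, and
\begin{gather}
|\Sigma^{-1/2}A[g]\Sigma^{-1/2}|\ls|g|_4,\qquad|B[g]|+|\na_v\cdot A[g]|\ls\bv^{-2}|g|_4+\bv^{-4}V_g,\label{AB}\\
|\Q_\al(g,\mu)|\ls\bv^2\mu_\al\,(|g|_4+V_g+|g|),\label{K}\\
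|\na_v\cdot W|_{D'_\ell}\le C_\ell|W|_{\ell+3/2},\qquad|\Q(g,u)|_{D'_\ell}\le C_\ell|g|_4|u|_{D_{\ell+1}}.\label{dual}
\end{gather}
\end{lemma}
\begin{proof}
The equivalence is \cite[Lemma 3]{G02}. The next two claims follow from $\Phi(v)v=0$, $\na\cdot\Phi=-2v/|v|^3$ and $\na\cdot(v/|v|^3)=4\pi\delta$.

Note that $\Phi(v)\zeta\cdot\zeta=|v\times\zeta|^2/|v|^3$. Where $|v-v'|>\bv/2$, this gives $\Phi(v-v')\ls\jp{v'}^2\Sigma(v)$, and $\int\jp{v'}^2|g|\ls|g|_4$. Where $|v-v'|\le\bv/2$ we have $\jp{v'}\ge\bv/2$, so the integral of $|v-v'|^{-1}|g|$ over that region is $\ls\bv^{-7/2}|g|_4$. This proves the first bound in \eqref{AB}. The same splitting proves the second, and \eqref{K} follows by expanding the divergence.

Integration by parts gives $|\na_v\cdot W|_{D'_\ell}\le C_\ell|\Sigma^{-1/2}W|_\ell$. Together with \eqref{AB} this yields \eqref{dual}; for the term containing $V_g$, use \eqref{V} and $\nm{\bv^{\ell-3/2}u}_{H^1_v}\ls|u|_{D_\ell}$.
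\end{proof}

For admissible $f$ and $E=E[f]$, define
\[
\T_fu=\pa_tu+v\cdot\na_xu-\na_v\cdot(\sA\na_vu+\sB u),\qquad\sA=\si+A[f],\quad\sB=m\si v+B[f]-zE.
\]
Let $\T_f^0$ be the same operator without $E$. We take $\delta_0$ so small that $\si/2\le\sA\le2\si$. Equation \eqref{per} reads
\[
\T_ff=\cR[f],\qquad\cR[f]:=\Q(f,\mu)+eE[f]\cdot v\mu=-\T_f\mu .
\]
By \eqref{K}, for every $\ell$,
\begin{equation}\label{Rb}
\nm{\cR[f]}_\ell+\nm{\cR[f]}_{D'_\ell}\le C_\ell\nm f_{X_4}.
\end{equation}
If $\T_fu=S$, $\omega>0$ is a smooth weight, $U=\omega u$ and $p=\na_v\log\omega$, then
\begin{equation}\label{id}
\frac12\frac d{dt}\int U^2+\int\sA\na_vU\cdot\na_vU=\int\Psi U^2+\int\omega^2uS,
\end{equation}
where $\Psi=\sA p\cdot p-\sB\cdot p+\frac12\na_v\cdot\sB+(\pa_t+v\cdot\na_x)\log\omega$. For weak solutions, \eqref{id} is justified by a cut-off in $v$ and a mollification in $(t,x)$, both of which commute with $\pa_t+v\cdot\na_x$.

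\begin{lemma}\label{energy}
Let $f$ be admissible, $\ell\ge1$, $M\ge0$, $u(0)\in L^2_\ell$ and $S\in L^2_{t,x}D'_\ell$. Then $(\T_f+M\mu)u=S$ has a unique solution in $L^\infty_tL^2_\ell\cap L^2_{t,x}D_\ell$, and it lies in $\W_\ell$. There is $M_\ell$ such that for $M\ge M_\ell$,
\begin{equation}\label{en}
\frac d{dt}\nm u_\ell^2+\la\nm u_{D_\ell}^2\le C_\ell\nm E_{L^\infty}^{3/2}\nm u_\ell^2+C\nm S_{D'_\ell}^2 .
\end{equation}
For $M=0$ this holds with $C_\ell\nm u_0^2$ added on the right. The same is true for $\T_f^0$, without the term containing $E$. The constant $\delta_0$ does not depend on $\ell$.
\end{lemma}
\begin{proof}
Take $\omega=\bv^\ell$, so that $p=\ell v/\bv^2$. Since $\si v\cdot v\sim|v|^2\bv^{-3}$, Lemma \ref{coef} gives
\[
\Psi\le-(2\la-C\delta_0)\ell\bv^{-3}+C\ell\nm E_{L^\infty}\bv^{-1}+C_\ell\bv^{-5}H,\qquad H=1+V_f+\bv^5|f|.
\]
Choose $C\delta_0\le\la$ and apply \eqref{young} to the second term. The function $H$ is bounded in $L^\infty_v+L^6_v+L^2_v$, uniformly in $(t,x)$. By the Gagliardo-Nirenberg inequality,
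\begin{equation}\label{GN}
\int H\psi^2dv\le\eta\nm\psi_{H^1_v}^2+C_\eta\nm\psi_{L^2_v}^2 .
\end{equation}
We use this with $\psi=\bv^{-5/2}U$, for which $\nm\psi_{H^1_v}\ls|u|_{D_\ell}$. What remains is $C_\ell\bv^{-5}U^2$, which is at most $(\frac\la4\bv^{-3}+M_\ell\mu)U^2$. This proves \eqref{en}, and hence uniqueness.

For existence, solve on $|v|<R$ with the Dirichlet condition by Lions' theorem, and let $R\to\infty$ using the same estimate. Continuity in $L^2_\ell$ follows from weak continuity and \eqref{id}.
\end{proof}

For pointwise estimates, put $\tau=\min(t,1)$ and
\[
N(t)=[f(t)]_6+\tau^{3/4}\nm{\bv^6f(t)}_{L^\infty_{x,v}}+\nm{E(t)}_{L^\infty}.
\]
If $N\le\delta_0$, then \eqref{V} and Lemma \ref{coef} give
\begin{equation}\label{pt}
|\sB|\ls\tau^{-1/4},\qquad|\na_v\cdot\sB|\ls\tau^{-3/4},\qquad|\cR[f]|\ls\tau^{-3/4}N\bv^2\mu .
\end{equation}
For $Z_0=(t_0,x_0,v_0)$ let
\[
Q_r(Z_0)=\{-r^2<t-t_0\le0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},
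\]
and let $Q_r^t(Z_0)$ be its slice at time $t$. We use the following result \cite[Proposition 12]{GM}; see also \cite{GIMV}. Suppose $h\ge0$ is a weak subsolution of
\[
\pa_th+v\cdot\na_xh=\na_v\cdot(A\na_vh)+B\cdot\na_vh+S\quad\text{near }Q_1(0),
\]
with measurable coefficients, $A$ symmetric, $K^{-1}\le A\le K$ and $|B|\le K$. Then
\begin{equation}\label{DG}
\nm h_{L^\infty(Q_{1/2}(0))}\le C_K\big(\nm h_{L^2(Q_1(0))}+\nm S_{L^\infty(Q_1(0))}\big).
\end{equation}

\begin{lemma}\label{bdd}
Let $N\le\delta_0$, $u\in\W_1$ and $\T_fu=S$. For a.e.\ $Z_0$ and $0<r\le\frac12\min(t_0,1)^{1/2}$,
\[
|u(Z_0)|\ls r^{-6}\jp{v_0}^{12}\sup_{t_0-r^2<t\le t_0}\nm{u(t)}_{L^2(Q_r^t(Z_0))}+r^2\nm S_{L^\infty(Q_r(Z_0))}.
\]
\end{lemma}
\begin{proof}
Let $\Theta=\Sigma(v_0)^{1/2}$, $\kappa=r\jp{v_0}^{-3/2}$ and
\[
\tilde u(s,y,w)=u\big(t_0+\kappa^2s,\ x_0+\kappa^2sv_0+\kappa^3\Theta y,\ v_0+\kappa\Theta w\big).
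\]
This change of variables maps $Q_1(0)$ into $Q_r(Z_0)$. The equation for $\tilde u$ has diffusion matrix $\Theta^{-1}\sA\Theta^{-1}\sim I$ and source $\kappa^2S$. Its drift $\kappa\Theta^{-1}\sB$ and its zeroth-order coefficient $\kappa^2\na_v\cdot\sB$ are bounded, by \eqref{pt}. So \eqref{DG} applies to $e^{-Cs}|\tilde u|$. The Jacobian in $(y,w)$ is $\kappa^{12}\det\Sigma(v_0)=r^{12}\jp{v_0}^{-23}$, and the lemma follows.
\end{proof}

The next lemma is a dual form of $L^2$ maximal regularity, cf.\ \cite{B}.

\begin{lemma}\label{kol}
Let $\si_0$ be a constant positive definite matrix and $\Gamma=T^{-1}-\si_0:\na_v^2$. If $u\in C([0,T];L^2)$, $u(0)=0$ and $\pa_tu+v\cdot\na_xu-\si_0:\na_v^2u=S$, then
\[
\nm u_{L^2((0,T)\times\R^6)}\le\sqrt{10}\,\nm{\Gamma^{-1}S}_{L^2((0,T)\times\R^6)}.
\]
\end{lemma}
\begin{proof}
Take the Fourier transform in $(x,v)$ and follow the lines $\zeta(t)=\zeta_0-t\xi$. With $p(t)=\si_0\zeta(t)\cdot\zeta(t)$, the map $\Gamma^{-1}S\mapsto u$ has on each line the kernel
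\[
K(t,s)=\big(p(s)+T^{-1}\big)e^{-\int_s^tp}\,1_{s<t}.
\]
Clearly $\int K\,ds\le2$. Minimizing over $\xi$ with $\zeta(s)$ fixed gives $\int_s^tp\ge(t-s)p(s)/4$, so $\int K\,dt\le5$. Schur's test concludes the proof.
\end{proof}

We turn to $L$. Let $\cH$ be the Hilbert space with norm $|h|_\cH^2=\sum\int|h_\al|^2\mu_\al^{-1}dv$, and let
\[
|h|_\si^2=\nm{\Sigma^{1/2}\na_v(h/\sqrt\mu)}_{L^2_v}^2+|h/\sqrt\mu|_{-1/2}^2 .
\]
Then $|h|_{D_\ell}\le C_\ell|h|_\si$ for all $\ell$. Let $\Pi$ be the orthogonal projection in $\cH$ onto the vectors with $h_\al\in\operatorname{span}\{\mu_\al,v\mu_\al,|v|^2\mu_\al\}$ for each $\al$. Let $P$ be the orthogonal projection onto the smaller space of vectors
\begin{equation}\label{P}
(Ph)_\al=\Big(a_\al+m_\al b\cdot v+c\,\frac{m_\al|v|^2-3}2\Big)\mu_\al,
\end{equation}
and write $h^\perp=h-Ph$. Both projections involve only moments of order at most two, so they are bounded by $|h|_4$, and also by $|h|_{D'_\ell}$ for $\ell\ge3$. The collision invariants give $PLg=0$ and $P\Q(g,g)=0$.

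\begin{lemma}\label{coer}
$L$ is symmetric in $\cH$, and $-\jp{Lh,h}_\cH\sim|h^\perp|_\si^2$.
\end{lemma}
\begin{proof}
Write $h=\mu\varphi$ and $X=\na\varphi_\al(v)/m_\al-\na\varphi_\be(v')/m_\be$. Symmetrization shows that $-L$ is associated with the quadratic form
\[
\mathfrak d(h)=\frac12\sum_{\al,\be}\gamma_{\al\be}\iint\mu_\al(v)\mu_\be(v')\,\Phi(v-v')X\cdot\bar X\,dv\,dv'\ls|h|_\si^2 .
\]
The terms with $\al=\be$ are one-species forms. By \cite[Lemma 5]{G02}, each controls the $\si$-norm of $h_\al-(\Pi h)_\al$. Thus $|h-\Pi h|_\si^2\ls\mathfrak d(h)$, and then $\mathfrak d(\Pi h)\le2\mathfrak d(h)+2\mathfrak d(h-\Pi h)\ls\mathfrak d(h)$.

On the range of $\Pi$ we have $X=b_\al-b_\be+c_\al v-c_\be v'$. This is parallel to $v-v'$ for all $v,v'$ exactly when $b_\al=b_\be$ and $c_\al=c_\be$. So the kernel of $\mathfrak d$ in this finite-dimensional space is the range of $P$, and $|\Pi h-Ph|_\si^2\ls\mathfrak d(\Pi h)$.
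\end{proof}

The last tool converts integrated bounds into decay, as in Datko's theorem \cite{Da}.

\begin{lemma}\label{datko}
Let $0=y_{-1}\le y_0\le\dots\le y_n$ be functions on an interval and $\nu>0$. If $y_i(t)+\nu\int_s^ty_{i-1}\le Ky_i(s)$ for all $s\le t$ and $0\le i\le n$, then $y_0(t)\le C_{n,K}(1+\nu(t-s))^{-n}y_n(s)$.
\end{lemma}
\begin{proof}
We have $y_{i-1}(t)\le Ky_i(s)$ and $\nu(t-s)y_{i-1}(t)\le K\nu\int_s^ty_{i-1}\le K^2y_i(s)$. Apply this on $n$ equal subintervals of $[s,t]$.
\end{proof}

\section{Local solution and basic stability estimates}\label{local}

\begin{theorem}\label{loc}
There are $T_0\in(0,1]$ and $\ep_1>0$ such that, if $\mu+f_0\ge0$ and the quantity $\ep$ in \eqref{small} is at most $\ep_1$, then \eqref{per} has a solution on $[0,T_0]$ with $\mu+f\ge0$ and $N(t)+\nm{f(t)}_{X_{32}}\ls\ep$. Two solutions with the same data coincide on any common interval.
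\end{theorem}

We first estimate differences of solutions. In this section $\nm g_{\ell,T}^2=\int_0^T\nm g_\ell^2\,dt$.

\begin{lemma}\label{weak}
Let $f$ be admissible and $T$ small. If $d\in\W_6$, $d(0)=0$ and $\T_f^0d=\Q(g,u)$, then
\[
\nm d_{6,T}\ls\big\|\,|g|_4\,|u|_6\big\|_{L^2_{t,x}}.
\]
\end{lemma}
\begin{proof}
For $\kappa\in(0,1)$, take a partition $\sum\chi_i^2=1$ of $\R^3_v$, subordinate to balls $O_i$ with centers $v_i$, radius $\kappa$ and bounded overlap, and with $|\na^l\chi_i|\ls\kappa^{-l}$ for $l\le2$. Put $\si_i=\si(v_i)$ and $\Gamma_i=T^{-1}-\si_i:\na_v^2$. For a matrix $Y$, a vector $W$ and a scalar $h$, Plancherel's theorem gives
\[
|\Gamma_i^{-1}(\na_v^2:Y+\na_v\cdot W+h)|_0\ls|\si_i^{-1/2}Y\si_i^{-1/2}|_0+T^{1/2}|\si_i^{-1/2}W|_0+T|h|_0 .
\]
Since $\Gamma_i\gtrsim\jp{v_i}^{-3}(1-\Delta_v)$ and $L^{3/2}\subset H^{-1}$, we also have
\[
|\Gamma_i^{-1}(\na_v\cdot W+h)|_0\ls\jp{v_i}^3\big(\nm W_{L^{3/2}_v}+\nm h_{L^{3/2}_v}\big).
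\]
With $A=A[g]$ and $\tilde B=B[g]-\na_v\cdot A[g]$,
\[
\chi_i\Q(g,u)=\na_v^2:(\chi_iAu)+\na_v\cdot(\chi_i\tilde Bu-2uA\na\chi_i)+(A:\na^2\chi_i-\tilde B\cdot\na\chi_i)u .
\]
Split $\tilde B$ according to \eqref{AB}. Use the second multiplier bound for the part dominated by $\bv^{-4}V_g$, and the first for all other terms. This gives
\begin{equation}\label{w1}
|\Gamma_i^{-1}\chi_i\Q(g,u)|_0\le C_\kappa|g|_4\nm u_{L^2(O_i)}.
\end{equation}
For $g=\mu$ we have $|\tilde B|\ls\bv^{-2}$. Moreover, \eqref{AB} applied to $\na\mu$ shows that $\si_i^{-1/2}(\si-\si_i)\si_i^{-1/2}=O(\kappa)$ on $O_i$. Therefore
\begin{equation}\label{w2}
\big|\Gamma_i^{-1}\big(\chi_i\Q(\mu,d)-\si_i:\na_v^2(\chi_id)\big)\big|_0\le(C\kappa+C_\kappa T^{1/2})\nm d_{L^2(O_i)}.
\end{equation}
Now $\pa_td+v\cdot\na_xd=\Q(\mu,d)+\Q(f,d)+\Q(g,u)$. Apply Lemma \ref{kol} to $\chi_id$, multiply by $\jp{v_i}^6$, square and sum. By \eqref{w1} and \eqref{w2},
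\[
\nm d_{6,T}\le(C\kappa+C_\kappa T^{1/2}+C_\kappa\delta_0)\nm d_{6,T}+C_\kappa\big\|\,|g|_4|u|_6\big\|_{L^2_{t,x}}.
\]
Choose $\kappa$ small first, and then $T$ and $\delta_0$.
\end{proof}

\begin{lemma}\label{contr}
Let $f,f',u,u'$ be admissible, with $\T_fu=\cR[f]$, $\T_{f'}u'=\cR[f']$ and $u(0)=u'(0)$. Suppose $g=f-f'$ satisfies $g(0)=0$ and $\pa_t\rho[g]+\na\cdot j[g]=0$. If $T$ is small, depending only on an upper bound for $\nm{E[f]}_{L^\infty_{t,x}}$, then
\[
\nm{u-u'}_{4,T}\le\tfrac12\nm g_{4,T}.
\]
\end{lemma}
\begin{proof}
The continuity equation gives $\nm{E[g](t)}_{L^2}\ls\int_0^t\nm g_4$. The difference $d=u-u'$ solves
\[
\T_fd=\Q(g,u')+\cR[g]-zE[g]\cdot\na_vu'.
\]
By \eqref{dual} and Lemma \ref{energy}, there is $d_1\in\W_6$ with $\T_f^0d_1=\Q(g,u')$ and $d_1(0)=0$. Lemma \ref{weak} gives $\nm{d_1}_{6,T}\le C\delta_0\nm g_{4,T}$. The remainder $d_2=d-d_1$ solves
\[
\T_fd_2=\cR[g]-z\na_v\cdot\big(E[g]u'+E[f]d_1\big).
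\]
By \eqref{dual}, \eqref{Rb} and Lemma \ref{energy} with $\ell=4$, we get $\sup_t\nm{d_2}_4\le C_E\nm g_{4,T}$, where $C_E$ depends on the bound for $E[f]$. Hence $\nm d_{4,T}\le(C\delta_0+C_ET^{1/2})\nm g_{4,T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Uniqueness follows from Lemma \ref{contr} with $u=f$ and $u'=f'$, applied on successive intervals. The field is bounded by \eqref{adm} and \eqref{ell}.

For existence, let $f^0=0$, and define $f^{n+1}\in\W_{32}$ by
\[
\T_{f^n}f^{n+1}=\cR[f^n],\qquad f^{n+1}(0)=f_0 .
\]
Let $K_n$ be the supremum over $(0,T]$ of $N(t)+\nm{f(t)}_{X_{32}}$, evaluated for $f^n$. We claim that
\begin{equation}\label{iter}
K_{n+1}\le C\ep+CT^{1/4}K_n\qquad\text{if }K_n\le\delta_0,\ T\le1 .
\end{equation}
Write $u=f^{n+1}$. Lemma \ref{energy} bounds $u$ in $\W_{32}$ by $C(\ep+T^{1/2}K_n)$. Integrating the equation in $v$ gives $\pa_t\rho[u]+\na\cdot j[u]=0$, so $\nm{E[u]}_{L^2}$ obeys the same bound.

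Next fix $Z_0$, let $r=\frac12\sqrt{t_0}$, and use \eqref{id} on $[0,t_0]$ with
\[
\omega=\bv^{18}\Big\langle\frac{v-v_0}r\Big\rangle^{-2}\Big\langle\frac{x-x_0-(t-t_0)v}{r^3}\Big\rangle^{-2}.
\]
Here $(\pa_t+v\cdot\na_x)\omega=0$ and $|p|\ls1/r$. By \eqref{pt}, $\Psi\ls r^{-2}+t^{-3/4}$, whose integral over $[0,t_0]$ is bounded. Hence
\[
\sup_{t\le t_0}\nm{\omega u}_{L^2}^2\ls\Big(\nm{\omega(0)f_0}_{L^2}+\int_0^{t_0}\nm{\omega\cR[f^n]}_{L^2}dt\Big)^2\ls r^9\int\Big\langle\frac{v-v_0}r\Big\rangle^{-4}G(v)^2dv,
\]
where $G(v)=\bv^{18}\nm{f_0(\cdot,v)}_{L^\infty_x}+T^{1/4}K_n\bv^{-2}$. On $Q_r(Z_0)$ we have $\omega\gtrsim\jp{v_0}^{18}$. So Lemma \ref{bdd} yields
\[
\jp{v_0}^{12}|u(Z_0)|^2\ls r^{-3}\int\Big\langle\frac{v-v_0}r\Big\rangle^{-4}G(v)^2dv+T^{1/2}K_n^2\jp{v_0}^{-4}.
\]
The right side does not depend on $x_0$. Taking its integral and its supremum in $v_0$, we find
\[
[u(t_0)]_6+t_0^{3/4}\nm{\bv^6u(t_0)}_{L^\infty}\ls\ep+T^{1/4}K_n .
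\]
With \eqref{ell} this proves \eqref{iter}.

Thus, for a small fixed $T=T_0$ and small $\ep$, we have $K_n\le2C\ep\le\delta_0$ for all $n$. By Lemma \ref{contr}, $f^n$ converges in $\nm\cdot_{4,T}$. The coefficients of $\T_{f^n}$ then converge strongly in $L^2_{loc}$, and $\na_vf^n$ converges weakly. So the limit solves \eqref{per} with the stated bounds, and it lies in $\W_{32}$ by Lemma \ref{energy}.

Finally, $\T_{f^n}(\mu+f^{n+1})=0$. The negative part of $\mu+f^{n+1}$ is dominated by $|f^{n+1}|$ and satisfies the energy inequality with zero data and source. It therefore vanishes.
\end{proof}

\section{Time decay and global solution}\label{global}

We begin with the linearized system. Let $\nu=|\xi|^2/\jp\xi^2$, where $\xi$ is dual to $x$, and set
\begin{gather*}
\D_\ell(f)^2=\nm{f^\perp}_{D_\ell}^2+\int\nu\big(|P\hat f|_\cH^2+|\hat E|^2\big)d\xi,\\
\nm f_{Y_\ell}^2=\sup_y\int_{|x-y|<1}\big(|f|_\ell^2+|E|^2\big)dx .
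\end{gather*}
Since $|\hat\rho|=|\xi||\hat E|$ and $|\hat\rho|\ls|P\hat f|_\cH$, we have $\nm\rho_{L^2}\ls\D_\ell(f)$.

\begin{proposition}\label{lin}
Let $\ell\ge7$, and let $f\in\W_\ell$ solve $\pa_tf=\Lambda f+S+S'$, with $PS=0$ and $\rho[S']=0$. Then, uniformly in $T$,
\begin{equation}\label{L1}
\sup_t\nm f_{X_\ell}+\nm{\D_\ell(f)}_{L^2_t}\le C_\ell\big(\nm{f(0)}_{X_\ell}+\nm S_{L^2_{t,x}D'_\ell}+\nm{S'}_{L^1_tL^2_\ell}\big).
\end{equation}
Moreover,
\begin{equation}\label{L2}
\nm{e^{t\Lambda}f_0}_{Y_\ell}\le C_\ell(1+t)^{-3/4}\nm{f_0}_{X_{\ell+3}}.
\end{equation}
\end{proposition}
\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume $S'=0$. We work at a fixed frequency $\xi\ne0$ and drop the hats, so that $E[f]=-i\xi\rho[f]/|\xi|^2$. Implied constants may depend on $\ell$. By \eqref{K}, $\Lambda$ is a bounded perturbation of $\Q(\mu,\cdot)-i\xi\cdot v$, both in $\cH$ and for the norm $|\cdot|_\ell$. So the linear problems below are uniquely solvable, as in Lemma \ref{energy}.

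\emph{Step 1. Gaussian weight.} Let $\pa_th=\Lambda h+G$ in $\cH$, with $E=E[h]$, and put $|G|_*=|\bv^{1/2}G|_\cH$. Lemma \ref{coer} and the equation $\pa_t\rho+i\xi\cdot j=\rho[G]$ give
\begin{equation}\label{G1}
\frac d{dt}\big(|h|_\cH^2+|E|^2\big)+\la|h^\perp|_\si^2\ls|G|_*|h^\perp|_\si+|PG|_\cH|Ph|_\cH+\frac{|\rho[G]|}{|\xi|}|E| .
\end{equation}
Write $Ph$ as in \eqref{P}. Let $o=\xi/|\xi|$ and $\mathsf r=\jp\xi|h^\perp|_\si+|G|_*$. The conservation laws give
\[
|\pa_ta|+|\pa_tc|\ls|\xi||b|+\mathsf r,\qquad|\pa_tb|\ls|\xi||Ph|_\cH+|E|+\mathsf r .
\]
Fix one species, labeled $1$, and define
\begin{gather*}
\Xi_1=\int(o\cdot v)(m_1|v|^2-5)h_1\,dv,\qquad\Xi_2=\int\Big((o\cdot v)v-\frac{|v|^2}3o\Big)h_1\,dv,\\
J_\al=\int m_\al vh_\al\,dv .
\end{gather*}
Then $|\Xi_1|+|\Xi_2|\ls|h^\perp|_\si$ and $|J_\al|\ls|b|+|h^\perp|_\si$. Computing Gaussian moments, we find
\begin{gather*}
\pa_t\Xi_1+\frac{5n_1}{m_1}i|\xi|c=O(\mathsf r),\qquad\pa_t\Xi_2+\frac{n_1}{m_1}i|\xi|\Big(b+\frac{o\cdot b}3o\Big)=O(\mathsf r),\\
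\pa_tJ_\al+i\xi n_\al(a_\al+c)-e_\al n_\al E=O(\mathsf r).
\end{gather*}
Note that $-\sum e_\al n_\al E\cdot\overline{i\xi a_\al}=|\rho|^2=|\xi|^2|E|^2$. Therefore the functional
\[
I=\jp\xi^{-2}\operatorname{Re}\Big\{\Xi_1\overline{i|\xi|c}+\Xi_2\cdot\overline{i|\xi|b}+\eta\sum_\al J_\al\cdot\overline{i\xi a_\al}\Big\}
\]
satisfies $|I|\ls|h|_\cH^2$ and, with $\mathsf s=|h^\perp|_\si+|G|_*$,
\[
\frac{dI}{dt}+\la\nu\big(|b|^2+|c|^2+\eta|a|^2+\eta|E|^2\big)\ls\eta\nu\big(|a||c|+|b|^2\big)+\nu^{1/2}\big(|Ph|_\cH+|E|\big)\mathsf s+\mathsf s^2 .
\]
For a small fixed $\eta$, this gives $\frac{dI}{dt}+\la\nu(|Ph|_\cH^2+|E|^2)\ls\mathsf s^2$. Adding a small multiple of this to \eqref{G1}, we obtain
\begin{equation}\label{G2}
\begin{split}
&\sup_t\big(|h|_\cH^2+|E|^2\big)+\int\Big(|h^\perp|_\si^2+\nu|Ph|_\cH^2+\nu|E|^2\Big)dt\\
&\qquad\ls|h(0)|_\cH^2+|E(0)|^2+\int\Big(|G|_*^2+\frac{|PG|_\cH^2}\nu+\frac{|\rho[G]|^2}{\nu|\xi|^2}\Big)dt .
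\end{split}
\end{equation}

\emph{Step 2. Polynomial weight.} Split $L=\cB+\mathcal J$, where $\cB g=\Q(\mu,g)-M_\ell\mu g$. By \eqref{K}, $|\mathcal Jg|_*\ls|g|_4$. Let $g$ solve
\[
\pa_tg+i\xi\cdot vg=\cB g+S,\qquad g(0)=f(0).
\]
The proof of Lemma \ref{energy} gives
\begin{equation}\label{G3}
\sup_t|g|_\ell^2+\int|g|_{D_\ell}^2dt\ls|f(0)|_\ell^2+\int|S|_{D'_\ell}^2dt .
\end{equation}
If $|\xi|>1$, put $h=f-g$. It solves $\pa_th=\Lambda h+G$, with $h(0)=0$ and $G=\mathcal Jg+eE[g]\cdot v\mu$. Here $\nu\sim1$ and $|E[g]|+|G|_*\ls|g|_4$.

If $|\xi|\le1$, put $h=f-g+\Pi g$. Then $E[h]=E[f]$, $h(0)=\Pi f(0)$, and $\pa_th=\Lambda h+G$ with
\[
G=\mathcal Jg-L\Pi g+\Pi(\cB g+S)+i\xi\cdot v\,\Pi g-\Pi(i\xi\cdot vg).
\]
Thus $|G|_*\ls|g|_{D_\ell}+|S|_{D'_\ell}$. Because $PL=0$, $P\Pi=P$ and $PS=0$,
\[
PG=-P\big(i\xi\cdot v(g-\Pi g)\big),\qquad\rho[G]=-i\xi\cdot j[g-\Pi g]=0 .
\]
In particular $|PG|_\cH\ls|\xi||g|_5\ls\nu^{1/2}|g|_{D_\ell}$.

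In both cases $h$ is, by uniqueness, the solution in $\cH$, and the last integrand in \eqref{G2} is $\ls|g|_{D_\ell}^2+|S|_{D'_\ell}^2$. Combining \eqref{G2} and \eqref{G3}, we get
\begin{equation}\label{G4}
\begin{split}
&\sup_t\big(|f|_\ell^2+|E[f]|^2\big)+\int\Big(|f^\perp|_{D_\ell}^2+\nu|Pf|_\cH^2+\nu|E[f]|^2\Big)dt\\
&\qquad\ls|f(0)|_\ell^2+|E[f(0)]|^2+\int|S|_{D'_\ell}^2dt .
\end{split}
\end{equation}
Integration in $\xi$ proves \eqref{L1}.

\emph{Step 3. Decay.} Let $S=0$. The integrand on the left of \eqref{G4} controls $\nu(|f|_{\ell-3/2}^2+|E|^2)$. Lemma \ref{datko}, with the weights $\ell$, $\ell+\frac32$ and $\ell+3$, gives
\[
|f(t)|_\ell+|E(t)|\ls(1+\nu t)^{-1}\big(|f(0)|_{\ell+3}+|E(0)|\big).
\]
So the part $|\xi|>1$ decays like $(1+t)^{-1}$ in $L^2_x$. The part $|\xi|\le1$ decays like $(1+t)^{-3/4}$ in $L^\infty_x$, by the Cauchy-Schwarz inequality and $\int_{|\xi|\le1}(1+\nu t)^{-2}d\xi\ls(1+t)^{-3/2}$.
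\end{proof}

The nonlinear estimate is as follows.

\begin{proposition}\label{apriori}
There is $\delta_1\in(0,\delta_0]$ with the following property. Let $\ep$ be small, and let $f$ be a solution on $[0,T]$, $T\ge T_0$, extending that of Theorem \ref{loc}. Suppose that
\begin{equation}\label{H}
\sup_nN_n\le\delta_1,\qquad\sum_nN_n^{3/2}\le1,\qquad\text{where }N_n=\sup_{(n,n+1]\cap(0,T]}N .
\end{equation}
Then, with constants independent of $T$,
\begin{equation}\label{concl}
\sup_t\nm f_{X_{32}}+\nm{\D_{29}(f)}_{L^2_t}+\sup_t\,(1+t)^{3/4}N(t)\ls\ep,
\end{equation}
and \eqref{moments} holds on $[0,T]$, with $t\ge T_0/2$ in its second term.
\end{proposition}
\begin{proof}
Write $\mathcal X=\sup_t\nm f_{X_{32}}$, $\D=\D_{29}(f)$ and $N^*=\sup_t(1+t)^{3/4}N(t)$. The numbers $\mathcal X$, $\nm\D_{L^2_t}$ and $N^*$ are finite.

\emph{Step 1. The highest weight.} Let $k\ge32$. Take $M$ large enough for the four weights $k+\frac32i$, $0\le i\le3$, and let $\mathcal U(t,s)$ be the solution operator of $(\T_f+M\mu)u=0$. By \eqref{H}, $\int_0^T\nm E_{L^\infty}^{3/2}\le1$. So \eqref{en}, Gronwall's lemma and Lemma \ref{datko} give
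\[
\nm{\mathcal U(t,s)u}_k\le C_k\nm u_k,\qquad\nm{\mathcal U(t,s)u}_k\le C_k(1+t-s)^{-3/2}\nm u_{k+9/2}.
\]
We have $f(t)=\mathcal U(t,0)f_0+\int_0^t\mathcal U(t,s)(\cR[f]+M\mu f)\,ds$. Hence, by \eqref{Rb},
\begin{equation}\label{top}
\sup_t\nm f_k\le C_k\big(\nm{f_0}_k+\sup_t\nm f_{X_4}\big).
\end{equation}
Lemma \ref{energy} also gives
\begin{equation}\label{unit}
\int_I\nm f_{D_{32}}^2dt\ls\mathcal X^2\qquad\text{for every interval $I\subset[0,T]$ with $|I|\le1$.}
\end{equation}

\emph{Step 2. The work of the field.} The term $\mathcal N$ has zero mass for each species, total momentum $\rho E$ and total energy $E\cdot j$. Thus
\[
P\mathcal N=\rho E\cdot\psi_1+(E\cdot j)\psi_2,\qquad\psi_1=\frac{mv\mu}{\bar m},\quad\psi_2=\frac{(m|v|^2-3)\mu}{3\sum n_\al},
\]
where $\bar m=\sum m_\al n_\al$. With $b$ the coefficient of $Pf$ in \eqref{P}, we have $j=qb+j[f^\perp]$ and
\begin{equation}\label{mom}
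\bar m\,\pa_tb+\na\cdot\mathsf p=qE+\rho E,\qquad\mathsf p=\mathsf p[f]=\sum_\al\int m_\al v\otimes vf_\al\,dv .
\end{equation}
Let a superscript $\flat$ denote a smooth, compactly supported frequency cut-off equal to $1$ for $|\xi|\le1$. Put $\theta=\frac{\bar m}2|b^\flat|^2$. By \eqref{mom},
\[
E\cdot j-\pa_t\theta=E\cdot j[f^\perp]+qE\cdot(b-b^\flat)+q(E-E^\flat)\cdot b^\flat+b^\flat\cdot\big(\na\cdot\mathsf p^\flat-(\rho E)^\flat\big).
\]
The functions $E$ and $b^\flat$ are $O(N)$ in $L^\infty_x$. The functions $j[f^\perp]$, $b-b^\flat$, $E-E^\flat$, $\na\mathsf p^\flat$, $\na b^\flat$ and $\rho$ are $O(\D)$ in $L^2_x$. Consequently
\begin{equation}\label{theta}
\nm{E\cdot j-\pa_t\theta}_{L^2}+\nm{\rho E}_{L^2}+\nm{\na\theta}_{L^2}\ls N\D,\qquad\nm\theta_{L^2}\ls N\mathcal X .
\end{equation}
Since $L\psi_2=0$ and $\rho[\psi_2]=0$, the function $\tilde f=f-\theta\psi_2$ solves $\pa_t\tilde f=\Lambda\tilde f+S+S'$, where
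\[
S=(I-P)\mathcal N,\qquad S'=\rho E\cdot\psi_1+(E\cdot j-\pa_t\theta-v\cdot\na\theta)\psi_2 .
\]
We have $PS=0$ and $\rho[S']=0$. By \eqref{dual} and \eqref{theta},
\begin{equation}\label{src}
\nm S_{D'_{29}}\ls N\nm f_{D_{32}},\qquad\nm{S'}_{29}+\D_{29}(\theta\psi_2)\ls N\D .
\end{equation}
Now $\sum N_n^2\le\delta_1^{1/2}$. So \eqref{L1} and \eqref{unit} yield
\[
\sup_t\nm f_{X_{29}}+\nm\D_{L^2_t}\ls\ep+\delta_1^{1/4}\big(\mathcal X+\nm\D_{L^2_t}\big).
\]
Combining this with \eqref{top} for $k=32$ and taking $\delta_1$ small, we obtain
\begin{equation}\label{X}
\mathcal X+\nm\D_{L^2_t}\ls\ep .
\end{equation}

\emph{Step 3. Decay in $Y_{26}$.} Let $t\ge2$. Cover $[t/2,t]$ by $I_0=[t-1,t]$ and the nonempty intervals $I_l=[t-2^l,t-2^{l-1}]\cap[t/2,t]$, $l\ge1$. Then
\[
\tilde f(t)=e^{t\Lambda/2}\tilde f(t/2)+\sum_lh_l(t),
\]
where $h_l$ solves the linearized system with zero data and source $(S+S')1_{I_l}$. By \eqref{L1}, \eqref{unit}, \eqref{src} and \eqref{X}, at the right endpoint of $I_l$ we have
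\[
\nm{h_l}_{X_{29}}\ls2^{l/2}\ep N^*t^{-3/4}.
\]
After that time $h_l$ evolves freely, so \eqref{L2} gives $\nm{h_l(t)}_{Y_{26}}\ls2^{-l/4}\ep N^*t^{-3/4}$. Summing, and using \eqref{theta} for $\theta\psi_2$, we get
\begin{equation}\label{Y}
\nm{f(t)}_{Y_{26}}\ls\ep(1+N^*)(1+t)^{-3/4}.
\end{equation}
For $t\le2$ this follows from \eqref{X}.

\emph{Step 4. Pointwise decay.} Let $t\ge T_0/2$ and $r\le\frac12(T_0/2)^{1/2}$. Lemma \ref{bdd}, \eqref{pt} and \eqref{Y} give
\[
(1+t)^{3/4}\nm{\bv^{14}f(t)}_{L^\infty}\ls r^{-6}\ep(1+N^*)+r^2N^* .
\]
By \eqref{ell} and \eqref{Y}, the same bound holds for $(1+t)^{3/4}N(t)$. For $t\le T_0$ we know that $N\ls\ep$. Hence
\[
N^*\le Cr^{-6}\ep(1+N^*)+Cr^2N^* .
\]
Choosing $r$ and then $\ep$ small, we find $N^*\ls\ep$. Finally, \eqref{moments} follows from \eqref{top}, \eqref{X} and Lemma \ref{bdd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
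\emph{Step 1. Continuation.} For small $\ep_0$, Theorem \ref{loc} gives a solution satisfying \eqref{H} with $T=T_0$. Suppose the solution exists and satisfies \eqref{H} on $[0,T]$, with $\mu+f\ge0$. At $t_1=T-T_0/2$, Proposition \ref{apriori} gives
\[
\nm{f(t_1)}_{X_{32}}+[f(t_1)]_{18}\ls\nm{f(t_1)}_{X_{32}}+\nm{\bv^{20}f(t_1)}_{L^\infty}\ls\ep .
\]
Apply Theorem \ref{loc} from time $t_1$. By uniqueness this extends $f$ to $[0,T+T_0/2]$, with $N\ls\ep$ on $[T,T+T_0/2]$. On $[0,T]$ we have \eqref{concl}. Hence on the longer interval $\sup N_n\ls\ep$ and
\[
\sum_nN_n^{3/2}\ls\ep^{3/2}\Big(1+\sum_n(1+n)^{-9/8}\Big)\ls\ep^{3/2},
\]
uniformly in $T$. So \eqref{H} persists. By induction the solution is global, and Proposition \ref{apriori} gives (1) and (2).

\emph{Step 2. Optimality.} Fix a divergence-free field $\varphi_1\in C_c^\infty(\R^3)$ with $\nm{\varphi_1}_{L^2}=1$. Given $t\ge1$, let $R=K\sqrt t$ with $K\ge1$, and put
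\[
\varphi(x)=R^{-3/2}\varphi_1(x/R),\qquad F_{0,\al}=\mu_\al(v-\eta\varphi(x)).
\]
Then $E(0)=0$, $b(0)=\eta\varphi$ and $\ep\sim\eta$ for small $\eta>0$. Test \eqref{mom} with $\varphi$. The gradient $qE$ and the scalar matrix $\mathsf p[Pf]$ do not contribute. By \eqref{concl},
\[
\Big|\int b(t)\cdot\varphi\,dx-\eta\Big|\ls\int_0^t(R^{-1}+N)\D_{29}(f)\,ds\ls K^{-1}\eta+\eta^2 .
\]
For a large fixed $K$ and small $\eta$, the left side is at most $\eta/2$. Then
\[
\nm{\bv^6f(t)}_{L^\infty}\gtrsim\nm{b(t)}_{L^\infty}\ge\frac\eta{2\nm\varphi_{L^1}}\gtrsim\ep t^{-3/4}.\qedhere
\]
\end{proof}

\section{Further decay}\label{decays}

Assume \eqref{sym}. Following \cite{W}, split $f$ into its odd part $f^o=\frac12(f_+-f_-)(1,-1)$ and its even part $f^e=f-f^o$. Then $E=E[f^o]$, $A[f^o]=0$ and $B[f^o]=0$. The odd part of \eqref{per} can be written in either of the forms
\begin{gather}
\T_f^0f^o=eE\cdot v\mu-z\na_v\cdot(Ef^e),\label{o1}\\
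\pa_tf^o=\Lambda f^o+S,\qquad S=\Q(f,f^o)-z\na_v\cdot(Ef^e).\label{o2}
\end{gather}
Since $S$ is odd and is a velocity divergence, $PS=0$.

\begin{lemma}\label{odd}
Let $\ell\ge10$ and $\nm{f_0}_{\ell+16}<\infty$. Then for $1\le s\le t$,
\[
\nm{f^o(t)}_{X_\ell}^2+\int_s^t\big(\nm{f^o}_{D_\ell}^2+\nm E_{L^2}^2\big)\le C_0\nm{f^o(s)}_{X_\ell}^2 .
\]
\end{lemma}
\begin{proof}
The projection $Pf^o$ is a multiple of $\rho\,(\mu,-\mu)$, so $\nm{f^o}_{D_7}\ls\D_7(f^o)$. Taking the current in \eqref{o2} gives
\[
\pa_tj+\na\cdot\sum_\al e_\al\int v\otimes vf^o_\al\,dv=\Big(\sum_\al\frac{e_\al^2n_\al}{m_\al}\Big)E+j[Lf^o+S].
\]
Test this with $E$, and use $\nm{\pa_tE}_{L^2}\le\nm j_{L^2}$ and $\nm{\na E}_{L^2}=\nm\rho_{L^2}$. We obtain
\[
\int_s^t\nm E_{L^2}^2\ls\sup_{[s,t]}\nm{f^o}_{X_7}^2+\int_s^t\big(\nm{f^o}_{D_7}^2+\nm S_{D'_7}^2\big).
\]
By \eqref{dual} and \eqref{moments}, $\nm S_{D'_7}\ls\ep(\nm{f^o}_{D_{10}}+\nm E_{L^2})$ for times at least $1$. So \eqref{L1} gives
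\begin{equation}\label{o3}
\nm{f^o(t)}_{X_7}^2+\int_s^t\big(\nm{f^o}_{D_7}^2+\nm E_{L^2}^2\big)\ls\nm{f^o(s)}_{X_7}^2+\ep^2\int_s^t\big(\nm{f^o}_{D_{10}}^2+\nm E_{L^2}^2\big).
\end{equation}
Let $K_\ell=\sup_{t\ge1}[f(t)]_{\ell+2}$. By \eqref{moments} it is finite, and $K_{10}\ls\ep$. Lemma \ref{energy}, applied to \eqref{o1}, gives
\begin{equation}\label{o4}
\nm{f^o(t)}_\ell^2+\la\int_s^t\nm{f^o}_{D_\ell}^2\le\nm{f^o(s)}_\ell^2+C_\ell(1+K_\ell^2)\int_s^t\big(\nm{f^o}_0^2+\nm E_{L^2}^2\big).
\end{equation}
The case $\ell=10$ lets us absorb the last integral in \eqref{o3}. The left side of \eqref{o3} is therefore $\ls\nm{f^o(s)}_{X_{10}}^2$. Inserting this in \eqref{o4} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{further}]
\emph{Step 1. Polynomial decay.} Part (1) follows from Lemmas \ref{odd} and \ref{datko}, applied to $y_i=\nm{f^o}_{X_{10+3i/2}}^2$ for $0\le i\le2n$. The case $n=2$ and \eqref{ell} give $\nm E_{L^\infty}\le C_0(1+t)^{-4/3}$, which is integrable.

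\emph{Step 2. Gaussian moments.} We may assume $\vt_0\le m/8$. Let
\[
\vt(t)=\vt_0\exp\Big(-\int_0^t\nm E_{L^\infty}\Big),\qquad\vt_1=\inf_t\vt(t)>0,
\]
and take $\omega=e^{\vt(t)|v|^2}$ in \eqref{id}. Then $p=2\vt v$ and $\sA p\cdot p\le\vt m\,\si v\cdot v$. With $H$ as in the proof of Lemma \ref{energy},
\[
\Psi\le-(2\la-C\delta_0)\vt\bv^{-1}+\vt\nm E_{L^\infty}\big(2|z||v|-|v|^2\big)+C\bv^{-3}H .
\]
The middle term is at most $C\nm E_{L^\infty}$. For the last one use \eqref{GN} with $\psi=\bv^{-3/2}U$. It follows that, for $M$ large, solutions of $(\T_f+M\mu)u=S$ satisfy
\begin{equation}\label{gauss}
\frac d{dt}\nm U_0^2+\la_0\big(\nm{\Sigma^{1/2}\na_vU}_0^2+\nm U_{-1/2}^2\big)\le C\nm E_{L^\infty}\nm U_0^2+2\int\omega^2uS .
\end{equation}
The resulting bounds are first derived for the Dirichlet approximations of Lemma \ref{energy}, so no a priori Gaussian bound is needed. Taking $u=f$ and $S=\cR[f]+M\mu f$, and using \eqref{K}, we get
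\begin{equation}\label{g1}
\nm{e^{\vt_1|v|^2}f(t)}_0^2\le C_0(1+t).
\end{equation}
By Lemma \ref{bdd}, $|f|\le C_0t^{1/2}e^{-\vt_1|v|^2/2}$ for $t\ge1$. The geometric mean of this bound and \eqref{decay} gives
\begin{equation}\label{g2}
|f(t,x,v)|\le C_0e^{-\vt_1|v|^2/4},\qquad t\ge1 .
\end{equation}

\emph{Step 3. Stretched exponential decay.} Now let $\omega=e^{\vt_1|v|^2/8}$. For this weight \eqref{gauss} holds for $\T_f^0$, without the term containing $E$. Apply it to \eqref{o1}. By \eqref{g2}, after integration by parts and absorption, the source contributes at most $C_0(\nm{f^o}_0^2+\nm E_{L^2}^2)$. Put
\[
y=\nm{\omega f^o}_0^2+\nm E_{L^2}^2,\qquad\mathsf d=\nm{\omega f^o}_{-1/2}^2+\nm E_{L^2}^2 .
\]
Lemma \ref{odd} with $\ell=10$ then gives
\[
y(t)+\int_s^t\mathsf d\le C_0\,y(s),\qquad1\le s\le t .
\]
As in \cite{SG}, we split the velocities at $\bv=R\ge1$. By \eqref{g1}, $y(t)\le R\,\mathsf d(t)+C_0te^{-\vt_1R^2}$. Hence for $h>0$,
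\[
h\,y(s+h)\le C_0\int_s^{s+h}y\le C_0R\,y(s)+C_0h(s+h)e^{-\vt_1R^2}.
\]
With $h=2C_0R$ this reads $y(s+h)\le\frac12y(s)+C_0(s+h)e^{-\vt_1R^2}$. Iterating from $s=1$ up to time $t$, with $R=t^{1/3}$, gives $y(t)\le C_0e^{-\la_0t^{2/3}}$. The bound on $\nm E_{L^\infty}$ follows from \eqref{ell}.
\end{proof}

\end{document}
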